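\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\E}{\mathcal E}

\title[$p$-harmonic polynomial maps]{$p$-harmonic polynomial maps\\ and algebraic $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewis's conjecture, recently proved for functions, fails for the $p$-Laplace system: for every rational $p\in(1,2)$ there are real analytic $p$-harmonic maps with a critical point. We solve the vectorial problem completely in the plane, where the answer depends on the arithmetic of $p$, and show that no such maps exist when $n\ge3$ and $p\ge n-1/11$. We also show that the Liouville theorem for $p$-harmonic polynomials fails for entire algebraic functions.
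\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Fix $1<p<\infty$ with $p\ne2$. A map $U$ from a domain of $\R^n$ to $\R^N$ is $p$-harmonic if it solves, in the weak sense,
\[
\diver\bigl(\abs{DU}^{p-2}DU\bigr)=0,\qquad \abs{DU}^2=\sum_{\alpha=1}^N\abs{DU^\alpha}^2 .
\]
A critical point of $U$ is a point where $DU=0$. For $N=1$, Lewis \cite{Lewis} asked whether a nonconstant real analytic solution can have a critical point, or equivalently whether there is a homogeneous polynomial solution of degree at least two. He gave a negative answer in the plane. Low degrees were excluded in \cite{Lewis,Tkachev,LewisVogel}, and Manfredi and Sobral \cite{MS} excluded all degrees for $n\ge3$ and $p\ge n-1/13$. Li, Ma and Zhu \cite{LMZ} and Akman, Vogel and Yaz\i c\i{} \cite{AVY} have now settled the question: every $p$-harmonic polynomial is affine. Both proofs use the complex flow of the gradient of the solution, and so depend on having a single component.

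This paper examines the two hypotheses of that theorem, namely that the solution is scalar and that it is a polynomial. Neither can be dropped.

Write $Q=\abs{DU}^2$ and
\begin{equation}\label{eq:E}
\E_p(U)=Q\,\Delta U+\frac{p-2}{2}\sum_{i=1}^n\partial_iQ\,\partial_iU .
\end{equation}
A real analytic $p$-harmonic map satisfies $\E_p(U)=0$ classically where $Q>0$, and trivially where $Q=0$. Suppose that $U$ is nonconstant near a critical point, and let $U_m$, $m\ge2$, be the first nonconstant term of its Taylor series there. The terms of degree $3m-4$ in \eqref{eq:E} give $\E_p(U_m)=0$. The same holds for the top part of a polynomial solution of degree $m\ge2$. As in the scalar case, the problem therefore concerns homogeneous polynomial maps.

\begin{theorem}\label{thm:existence}
Let $p\in(1,2)$ be rational. For some $n,N\ge2$ there is a homogeneous $p$-harmonic polynomial map $\R^n\to\R^N$ of degree at least two whose only critical point is the origin. If $p-1$ is not the square of a rational number, such maps exist in every dimension $n\ge2$ and in infinitely many degrees.
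\end{theorem}

\begin{theorem}\label{thm:plane}
Let $1<p<\infty$, $p\ne2$, and let $U\colon\R^2\to\R^N$ be a nonzero homogeneous polynomial map of degree $m\ge2$. Then $\E_p(U)=0$ if and only if there is an integer $l$ such that
\begin{equation}\label{eq:planar-p}
0<l<m,\qquad l\equiv m\pmod 2,\qquad p=1+\frac{l^2-m}{m(m-1)},
\end{equation}
and $U(z)=L\bigl(z^{(m+l)/2}\,\bar z^{(m-l)/2}\bigr)$, where $L\colon\mathbb C\to\R^N$ is a multiple of a real linear isometric embedding.

Hence a nonconstant real analytic planar $p$-harmonic map with a critical point exists if and only if $p$ has the form \eqref{eq:planar-p}. In particular, there is none if $p>2$ or if $p$ is irrational.
\end{theorem}

\begin{theorem}\label{thm:rigidity}
Let $n\ge3$, $N\ge1$ and $p\ge n-1/11$. Then every $p$-harmonic polynomial map $\R^n\to\R^N$ is affine, and a nonconstant real analytic $p$-harmonic map on a domain of $\R^n$ has no critical point.
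\end{theorem}

The last result is scalar. We call a function $u$ algebraic if $P(x,u(x))\equiv0$ for some nonzero polynomial $P$.

\begin{theorem}\label{thm:algebraic}
Let $n\ge3$, let $j\ge0$ be an integer, and put
\[
p=2+\frac{2(j+1)(j+3)}{j+4}\in\Bigl\{\frac72,\ \frac{26}5,\ 7,\ \dots\Bigr\}.
\]
There is a real analytic, algebraic, $p$-harmonic function on all of $\R^n$ that is not affine.
\end{theorem}

\begin{remark}
The map $z\mapsto z^4\bar z$ is $\frac65$-harmonic. On the other hand, Lewis's conjecture holds for planar maps when $p=\frac54$. In that case \eqref{eq:planar-p} reads $(2l)^2=m^2+3m$, and the right side lies strictly between $(m+1)^2$ and $(m+2)^2$. Some values of $p$ for which $p-1$ is a square do occur in the plane: $(m,l)=(25,7)$ gives $p=\frac{26}{25}$.
\end{remark}

\begin{remark}
The maps in Theorem~\ref{thm:existence} belong to the family $\abs x^{\gamma-l}h(x)$, with $h$ harmonic of degree $l$, used by Balci, Behn, Diening and Storn \cite{BBDS} to test regularity conjectures. What we add is the determination of exponents for which this family contains polynomials, and the converse in the plane.

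The proof of Theorem~\ref{thm:rigidity} starts from the trace identity and the deficit estimate of \cite{MS}. Their last step evaluates the scalar equation at a noncritical point, which is not possible for one component of a system. We use Morse theory instead, and for $N=1$ this gives a new proof of their theorem.

Theorem~\ref{thm:algebraic} rests on the classical hodograph method; see \cite{IM} for its use with the $p$-Laplacian. Algebraic homogeneous solutions with singularities were studied in \cite{TkachevIso}.
\end{remark}

\begin{remark}
Our answer for systems is incomplete when $n\ge3$. We do not decide the range $2<p<n-1/11$, nor irrational $p<2$. We also obtain nothing on the harder question behind Lewis's problem, whether a nonconstant solution can vanish to infinite order.
\end{remark}

Section~\ref{sec:sphere} writes the system on the sphere and proves Theorem~\ref{thm:existence}. Section~\ref{sec:plane} treats the plane. Section~\ref{sec:rigidity} contains a lemma on critical points and the proof of Theorem~\ref{thm:rigidity}, and Section~\ref{sec:algebraic} the proof of Theorem~\ref{thm:algebraic}.

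\section{The system on the sphere}\label{sec:sphere}

Let $U$ be homogeneous of degree $m$, and denote by $\nabla$ and $\Delta_S$ the gradient and the Laplacian of $\Sn$. On $\Sn$ we have $Q=m^2\abs U^2+\abs{\nabla U}^2$. Since $Q$ is homogeneous of degree $2m-2$, we also have
\[
\Delta U=\Delta_SU+m(m+n-2)U,\qquad
\sum_i\partial_iQ\,\partial_iU=\nabla Q\cdot\nabla U+2m(m-1)QU .
\]
Thus $\E_p(U)=0$ is equivalent to
\begin{equation}\label{eq:sphere}
Q\,(\Delta_SU+\Lambda U)+\frac{p-2}2\,\nabla Q\cdot\nabla U=0\quad\text{on }\Sn,
\qquad \Lambda=(p-1)m(m-1)+(n-1)m .
\end{equation}

\begin{lemma}\label{lem:examples}
Let $n\ge2$, and let $m>l\ge1$ be integers of the same parity such that
\begin{equation}\label{eq:conic}
l(l+n-2)=(p-1)m(m-1)+(n-1)m .
\end{equation}
Then there is a homogeneous $p$-harmonic polynomial map of degree $m$ on $\R^n$ whose only critical point is the origin.
\end{lemma}

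\begin{proof}
Let $h=(h_1,\dots,h_N)$ be an $L^2(\Sn)$-orthonormal basis of the homogeneous harmonic polynomials of degree $l$. The function $\abs h^2$ is invariant under rotations, so after multiplying $h$ by a constant we have $\abs h=1$ on $\Sn$. Applying $\Delta_S$ to $\abs h^2=1$ gives $\abs{\nabla h}^2=l(l+n-2)$.

The map $U=\abs x^{m-l}h$ is a polynomial, because $m-l$ is even. Its $Q$ is a positive constant on $\Sn$, so \eqref{eq:sphere} reduces to \eqref{eq:conic}. Hence $\abs{DU}^{p-2}DU$ is divergence free in $\R^n\setminus\{0\}$. This field is bounded near the origin. Cutting a test function off in $B_r(0)$ therefore produces an error $O(r^{n-1})$, and $U$ is a weak solution in $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Write $p-1=a/b$ with coprime integers $0<a<b$. For $l=m-2$, condition \eqref{eq:conic} becomes
\[
n=\tfrac12(2-p)\,m(m-1)-2m+4 .
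\]
If $m$ is a large multiple of $2b$, the right side is an integer greater than $1$. Lemma~\ref{lem:examples} gives the first assertion.

Now suppose that $ab$ is not a perfect square, and fix any $n\ge2$. Put
\[
c=b(n-1)-a,\qquad X=2am+c,\qquad Y=2l+n-2 .
\]
Then \eqref{eq:conic} is equivalent to
\begin{equation}\label{eq:pell}
X^2-ab\,Y^2=c^2-ab(n-2)^2 .
\end{equation}
The pair $m=l=1$ satisfies \eqref{eq:conic}, and yields the positive solution $(X_0,Y_0)=(2a+c,n)$ of \eqref{eq:pell}.

Pell's equation $x^2-ab\,y^2=1$ has a solution in positive integers. The element $x+y\sqrt{ab}$ is a unit of the finite ring $\mathbb Z[\sqrt{ab}]/(4a)$. Replacing it by a power, we may assume that $x\equiv1$ and $y\equiv0$ modulo $4a$. Define integers $X_k,Y_k$ by
\[
X_k+Y_k\sqrt{ab}=\bigl(X_0+Y_0\sqrt{ab}\bigr)\bigl(x+y\sqrt{ab}\bigr)^k .
\]
They solve \eqref{eq:pell}, increase strictly with $k$, and are congruent to $X_0,Y_0$ modulo $4a$. Consequently
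\[
m_k=\frac{X_k-c}{2a},\qquad l_k=\frac{Y_k-n+2}2
\]
are odd positive integers satisfying \eqref{eq:conic}, with $m_k\ge3$ for $k\ge1$. Because $p<2$, the right side of \eqref{eq:conic} is then less than $m_k(m_k+n-2)$. So $l_k<m_k$, and Lemma~\ref{lem:examples} applies.
\end{proof}

\section{The planar problem}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The maps in the statement are those of Lemma~\ref{lem:examples} for $n=2$, composed with $L$. They are therefore $p$-harmonic and satisfy $\E_p(U)=0$.

Conversely, suppose that $\E_p(U)=0$. Regard $U$ as a trigonometric polynomial in the polar angle $\theta$, and set
\[
\varepsilon=p-2,\qquad f=\abs U^2,\qquad W=\abs{U\wedge U'}^2=f\,(Q-m^2f)-\tfrac14(f')^2 .
\]
Here $\Lambda=m^2+\varepsilon m(m-1)$, and \eqref{eq:sphere} reads
\begin{equation}\label{eq:ode}
Q\,(U''+\Lambda U)+\frac\varepsilon2\,Q'U'=0 .
\end{equation}
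Take the scalar product of \eqref{eq:ode} with $2U'$ and use $\abs{U'}^2=Q-m^2f$. This gives
\begin{equation}\label{eq:energy}
(p-1)QQ'+\varepsilon m\bigl((m-1)Qf'-mfQ'\bigr)=0 .
\end{equation}
The exterior product of $U$ with \eqref{eq:ode} gives $Q\,(U\wedge U')'=-\frac\varepsilon2Q'\,U\wedge U'$, whence
\begin{equation}\label{eq:momentum}
QW'+\varepsilon Q'W=0 .
\end{equation}
The functions $f$, $Q$ and $W$ are trigonometric polynomials, so \eqref{eq:energy} and \eqref{eq:momentum} hold for all complex $\theta$. Neither $f$ nor $Q$ vanishes identically.

We claim that $Q$ has no complex zero. Suppose that $Q$ vanishes to order $\mu\ge1$ at $\theta_0$, and let $\nu\ge0$ be the order of $f$ at $\theta_0$. The first term of \eqref{eq:energy} has order exactly $2\mu-1$. The second has order at least $\mu+\nu-1$, with equality unless $(m-1)\nu=m\mu$. If $\nu<\mu$, the second term has strictly smaller order than the first. If $\nu>\mu$, it has strictly larger order. Both cases contradict \eqref{eq:energy}, so $\nu=\mu$.

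It follows that $f\,(Q-m^2f)$ has order at least $2\mu$, while $(f')^2$ has order $2\mu-2$. Thus $W\not\equiv0$, and $W$ has order exactly $2\mu-2$ at $\theta_0$. By \eqref{eq:momentum} we have $W'/W+\varepsilon Q'/Q=0$, and the residue at $\theta_0$ gives
\[
2\mu-2+\varepsilon\mu=0,\qquad\text{that is,}\qquad p=\frac2\mu .
\]
This is impossible for $p>1$, $p\ne2$, and the claim follows.

A Laurent polynomial in $e^{i\theta}$ without zeros is a monomial. Since $Q$ is real, it is a positive constant. Now \eqref{eq:ode} becomes $U''+\Lambda U=0$, with $\Lambda>0$. The frequencies of $U$ are at most $m$ and have the parity of $m$. Hence $\Lambda=l^2$ for such a frequency $l>0$, and $l\ne m$ because $\varepsilon\ne0$. This is \eqref{eq:planar-p}, and
\[
U=A\cos l\theta+B\sin l\theta\qquad\text{with }A,B\in\R^N .
\]
Both $l^2f+\abs{U'}^2$ and $m^2f+\abs{U'}^2$ are constant, so $f$ is constant. Therefore $\abs A=\abs B$ and $A\perp B$, and $U$ has the stated form.

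The assertion about real analytic maps follows from the reduction to the first nonconstant Taylor term. Finally, \eqref{eq:planar-p} forces $p$ to be rational and less than $2$.
\end{proof}

\section{Rigidity for \texorpdfstring{$p\ge n-1/11$}{p >= n - 1/11}}\label{sec:rigidity}

We use two facts about a real trigonometric polynomial $T$ of degree at most $m$, where $m\ge2$, with $\abs T\le1$. The first is Bernstein's inequality $\abs{T''}\le m^2$. The second is the deficit estimate of Manfredi and Sobral \cite[Lemma~2.1]{MS}: if moreover $T(0)=1$, then
\begin{equation}\label{eq:deficit}
1+T(\pi/m)\le\frac{\pi^2}{2m^2}\bigl(m^2+T''(0)\bigr).
\end{equation}
We also need a critical point with controlled index.

\begin{lemma}\label{lem:morse}
Let $n\ge3$ and $u\in C^\infty(\Sn)$. Let $\Sigma$ be the boundary of a spherical cap, and put $c=\max_\Sigma u$. Suppose that $u$ exceeds $c$ at two points $e,e'$ lying in different components of $\Sn\setminus\Sigma$. Then $u$ has a critical point at which $u\le c$ and $\nabla^2u$ has at most one positive eigenvalue.
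\end{lemma}

\begin{proof}
Choose Morse functions $u_k\to u$ in $C^2$, and regular values $c_k\to c$ of $u_k$ with $u_k<c_k$ on $\Sigma$. For large $k$ the compact manifold $M_k=\{u_k\le c_k\}$ satisfies
\[
\Sigma\subset M_k\subset\Sn\setminus\{e,e'\}.
\]
The class of $\Sigma$ generates $H_{n-2}(\Sn\setminus\{e,e'\})\cong\mathbb Z$, so $H_{n-2}(M_k)\ne0$.

By Morse theory \cite[Theorem~3.5]{Milnor}, $M_k$ has the homotopy type of a cell complex with one $i$-cell for each critical point of $u_k$ of index $i$ in $M_k$. Hence $M_k$ contains a critical point $x_k$ of index $n-2$. Any limit point of $(x_k)$ is a critical point of $u$ with $u\le c$, and $n-2$ of the $n-1$ eigenvalues of $\nabla^2u$ there are nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By the reduction in the introduction, it suffices to exclude a nonzero homogeneous polynomial map $U$ of degree $m\ge2$ with $\E_p(U)=0$. Let $u$ be the restriction to $\Sn$ of a nonzero component of $U$. Multiplying $U$ by a constant, we may assume that
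\[
u(e)=\max_{\Sn}\abs u=1 .
\]
On $\Sn$ we have $Q\ge m^2u^2$. Thus \eqref{eq:sphere} gives
\begin{equation}\label{eq:critical}
\Delta_Su=-\Lambda u\qquad\text{at every critical point of $u$ where }u\ne0 .
\end{equation}
This is all that we use of the system.

On each great circle, $u$ is a trigonometric polynomial of degree at most $m$. By Bernstein's inequality, the eigenvalues of $\nabla^2u$ lie in $[-m^2,m^2]$ at every point. The quadratic form $m^2I+\nabla^2u(e)$ on $e^\perp$ is therefore nonnegative, and by \eqref{eq:critical} its trace is
\[
(n-1)m^2-\Lambda=(n-p)\,m(m-1).
\]
It follows that $p\le n$. Since $n-p\le1/11$, it also follows that
\[
m^2+\nabla^2u(e)[v,v]\le \frac{m^2}{11}\qquad\text{for all unit vectors }v\perp e .
\]
Let $\Sigma$ be the set of points at geodesic distance $\pi/m$ from $e$. Applying \eqref{eq:deficit} on every great circle through $e$, and using $\pi^2<10$, we obtain
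\[
c\coloneqq\max_\Sigma u\le-1+\frac{\pi^2}{22}<-\frac6{11}.
\]

There is a point $e'$ beyond $\Sigma$ with $u(e')>0$. If $m$ is even, take $e'=-e$. If $m$ is odd, take $e'=-x$ for any $x\in\Sigma$; its distance from $e$ is $\pi-\pi/m>\pi/m$.

Lemma~\ref{lem:morse} now provides a critical point $x_0$ with $u(x_0)<-6/11$ at which $\nabla^2u$ has at most one positive eigenvalue. In particular $\Delta_Su(x_0)\le m^2$. On the other hand, $p\le n$ gives $\Lambda\ge(p-1)m^2$, and $p-1\ge21/11$. By \eqref{eq:critical},
\[
\Delta_Su(x_0)=-\Lambda u(x_0)>\frac6{11}\cdot\frac{21}{11}\,m^2=\frac{126}{121}\,m^2 ,
\]
which is a contradiction.
\end{proof}

\section{Entire algebraic solutions}\label{sec:algebraic}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We look for $u=x_3+v(x_1,x_2)$ and construct the Legendre transform of $v$.

Put $\varepsilon=p-2$. Define $R(s)=\sum_kr_ks^k$ by $r_0=1$ and
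\[
r_{k+1}=\Bigl(\frac{\varepsilon(k+4)}{2(k+1)(k+3)}-1\Bigr)r_k .
\]
The quantity $2(k+1)(k+3)/(k+4)$ increases strictly with $k$ and equals $\varepsilon$ at $k=j$. So $R$ is a polynomial of degree $j$ with positive coefficients. The recursion says that
\[
2s(1+s)R''+\bigl(6+(10-\varepsilon)s\bigr)R'+(6-4\varepsilon)R=0 .
\]
Substitution shows that $F(s)=(1+s)^{1-\varepsilon/2}R(s)$, which is positive for $s\ge0$, satisfies
\[
2s(1+s)F''+\bigl(6+(6+\varepsilon)s\bigr)F'-\varepsilon F=0,\qquad F(0)=1,\qquad F'(0)=\frac\varepsilon6 .
\]
In terms of $f(\rho)=\rho^2F(\rho^2)$, this equation is
\begin{equation}\label{eq:hodograph}
f''+B\Bigl(\frac{f'}\rho-\frac{4f}{\rho^2}\Bigr)=0,\qquad B=\frac{1+(p-1)\rho^2}{1+\rho^2}.
\end{equation}
With $(\rho,\theta)$ the polar coordinates of $\xi\in\R^2$, define the real analytic function
\[
w(\xi)=(\xi_1^2-\xi_2^2)\,F(\abs\xi^2)=f(\rho)\cos2\theta .
\]
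For $j=0$ this is $w=(\xi_1^2-\xi_2^2)(1+\abs\xi^2)^{1/4}$.

We show that $Dw$ is a diffeomorphism of $\R^2$. By \eqref{eq:hodograph}, the function $g=\rho f'/f$ satisfies
\[
\rho g'=(4-g)B-g(g-1),\qquad g=2+\frac\varepsilon3\rho^2+O(\rho^4)\quad\text{as }\rho\to0 .
\]
Since $B>1$ for $\rho>0$, the right side of the differential equation is positive when $g=2$ and negative when $g=4$. Hence $2<g<4$ for all $\rho>0$. In particular $F$ is increasing, so $F\ge1$.

In the orthonormal polar frame $\{e_\rho,e_\theta\}$,
\begin{equation}\label{eq:hessian}
D^2w=F(\rho^2)
\begin{pmatrix}
B(4-g)\cos2\theta&-2(g-1)\sin2\theta\\[2pt]
-2(g-1)\sin2\theta&-(4-g)\cos2\theta
\end{pmatrix}.
\end{equation}
The determinant is negative for $\rho>0$, and $D^2w(0)=\operatorname{diag}(2,-2)$. Moreover,
\[
\abs{Dw}^2=\rho^2F(\rho^2)^2\bigl(g^2\cos^22\theta+4\sin^22\theta\bigr)\ge4\rho^2 .
\]
So $Dw$ is a proper local diffeomorphism of $\R^2$. It is therefore a covering map, and hence a real analytic diffeomorphism.

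For $x'\in\R^2$ put $\xi=(Dw)^{-1}(x')$ and $v(x')=x'\cdot\xi-w(\xi)$. Then $v$ is real analytic, $Dv=\xi$, and $D^2v=(D^2w)^{-1}$. In particular $v$ is not affine. For $u=x_3+v$ we have $\abs{Du}^2=1+\rho^2>0$. Where $\rho>0$,
\begin{align*}
\E_p(u)&=(1+\rho^2)\Delta v+\varepsilon\,D^2v[\xi,\xi]
=(1+\rho^2)\bigl(B\,D^2v[e_\rho,e_\rho]+D^2v[e_\theta,e_\theta]\bigr)\\
&=\frac{1+\rho^2}{\det D^2w}\bigl(B\,D^2w[e_\theta,e_\theta]+D^2w[e_\rho,e_\rho]\bigr)=0,
\end{align*}
by \eqref{eq:hessian}. By continuity $\E_p(u)=0$ everywhere, so $u$ is a classical $p$-harmonic function on $\R^n$.

Finally, $\varepsilon$ is rational, so $w$ is semialgebraic. The graph of $v$ is the image of $\R^2$ under the semialgebraic map $\xi\mapsto(Dw,\ \xi\cdot Dw-w)$. It is thus a two-dimensional semialgebraic subset of $\R^3$, and so lies in the zero set of a nonzero polynomial \cite[Chapter~2]{BCR}. Hence $v$ and $u$ are algebraic.
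\end{proof}

\end{document}
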